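\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\rk{rk}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\ZZ{\Z_2\times\Z_2}
\newcommand\g{\mathfrak g}
\newcommand\h{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fe{\mathfrak e}
\newcommand\fq{\mathfrak q}
\newcommand\fr{\mathfrak r}
\newcommand\ft{\mathfrak t}
\newcommand\fz{\mathfrak z}
\newcommand\LA{\mathrm A}
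\newcommand\LE{\mathrm E}

\begin{document}

\title{Integrability of $\Gamma$--symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C30, 37J35; 17B40, 17B80, 53C35}

\keywords{$\Gamma$--symmetric space, geodesic flow, Hermann action,
Poisson commutative subalgebra, invariant differential operator}

\begin{abstract}
We prove that the geodesic flow of every compact $\ZZ$--symmetric space is
Liouville integrable, by integrals polynomial in the momenta, for all metrics
in its natural three-parameter family. For normal metrics we prove the same
for all orbits of Hermann actions, and for all compact $\Gamma$--symmetric
spaces with connected isotropy group and arbitrary finite abelian $\Gamma$,
except that for spaces involving $\LE_8/\mathrm{SU}(3)^4$ our integrals are
complex-valued. With this one exception, the results confirm a conjecture of
Bolsinov and Jovanovi\'c for these spaces, and in particular for all simply
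connected compact homogeneous spaces of positive Euler characteristic. In all
cases the integrals are symbols of commuting differential operators whose
joint eigenspaces have bounded length. We also prove a conjecture of Panyushev
and Yakimova on the index of periodic contractions.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{Intro}

Lutz~\cite{lutz} generalized symmetric spaces by allowing a finite abelian
group of automorphisms in place of a single involution. In this article $G$
is a compact connected Lie group and $K$ is a closed subgroup.

\begin{definition}
Let $\Gamma$ be a finite abelian group of automorphisms of $G$. The space
$G/K$ is {\em $\Gamma$--symmetric} if $K$ is an open subgroup of the fixed
point group $G^\Gamma$.

An invariant metric on an $n$-dimensional space $G/K$ is {\em polynomially
integrable} if its geodesic flow has $n$ real-valued analytic first integrals
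on $T^*(G/K)$ which are polynomial on the fibres, Poisson commute, and are
independent on a dense open set.
\end{definition}

The $\ZZ$--symmetric spaces of simple groups were classified by Bahturin and
Goze~\cite{bg} in the classical case, and by Kollross~\cite{kollross} for the
exceptional groups and $\mathrm{Spin}(8)$. One then wants to know which
properties of symmetric spaces survive in the larger class. Cohomological
properties are studied in \cite{ak,noshari}. We treat two others: the geodesic
flow of a symmetric space is polynomially integrable
\cite{thimm,mishchenko}, and its invariant differential operators commute and
have irreducible joint eigenspaces.

Let $\sigma,\tau$ be commuting involutions of $G$ and let $Q$ be an inner
product on $\g$ invariant under $G$, $\sigma$ and $\tau$. As in
\cite{kollross}, we write
\begin{equation}\label{EqSplit}
\g=\fk\oplus\g_\sigma\oplus\g_\tau\oplus\g_{\sigma\tau}
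\end{equation}
for the joint eigenspace decomposition, where $\fk\oplus\g_\varphi$ is the
fixed algebra of $\varphi$.

\begin{theorem}\label{ThKlein}
Let $G/K$ be a $\ZZ$--symmetric space. For all $c_1,c_2,c_3>0$, the invariant
metric given by
$c_1Q|_{\g_\sigma}+c_2Q|_{\g_\tau}+c_3Q|_{\g_{\sigma\tau}}$ is polynomially
integrable.
\end{theorem}

For $G=\mathrm{SO}(3)$ this is the integrability of Euler's top. If the three
summands are irreducible, then $G/K$ is a generalized Wallach space
\cite{nikonorov}. If they are also pairwise inequivalent, as for
$\LE_8/\mathrm{Spin}(8)\cdot\mathrm{Spin}(8)$, the theorem covers every
invariant metric.

For general $\Gamma$ we consider {\em normal} metrics, those induced by
bi-invariant metrics on $G$. Put $n=\dim G/K$, and let $2\delta$ be the largest
dimension of a coadjoint orbit meeting the annihilator $\fk^\perp\subset\g^*$.
At most $n-\delta$ Poisson commuting $G$-invariant functions on $T^*(G/K)$ can
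be independent. Bolsinov and Jovanovi\'c proved that every normal metric is
integrable in the noncommutative sense, and Liouville integrable by smooth
functions \cite{bj1,bj2}. They conjectured~\cite{bj3} that the bound $n-\delta$
is always attained by real functions polynomial on the fibres. This is the
Mishchenko--Fomenko conjecture for homogeneous spaces, and it implies
polynomial integrability of the normal metrics. It is known for spaces of
complexity at most one \cite{ms}, adjoint orbits \cite{bj3,mp}, Ledger--Obata
spaces \cite{jovanovic}, and several other families, mostly of classical
groups, such as Stiefel manifolds and manifolds of flags in $\R^N$; see
\cite{bj1,bj3,dgj,mykytyuk,jsv}.

A {\em Hermann action} is the action of a connected symmetric subgroup of a
compact semisimple group on a symmetric space of that group. Each orbit is
described by a pair of involutions, and is totally geodesic if they commute;
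this is the geometric motivation of \cite{kollross}.

\begin{theorem}\label{ThNormal}
The conjecture of Bolsinov and Jovanovi\'c holds for $G/K$, and all normal
metrics on $G/K$ are polynomially integrable, in each of the following cases.
\begin{enumerate}
\item $G/K$ is an orbit of a Hermann action of $G$.
\item $G/K$ is $\Gamma$--symmetric, $K$ is connected, and
\begin{equation}\tag{$*$}
\text{no projection of $\fk$ to an ideal $\fe_8$ of $\g$ has type $4\LA_2$.}
\end{equation}
\end{enumerate}
\end{theorem}

Case (1) includes all orbits of isotropy representations of symmetric spaces.
A connected subgroup of maximal rank is the identity component of the
centralizer of a finite subgroup of its centre \cite{bds}. Hence case (2)
includes every simply connected compact homogeneous space of positive Euler
characteristic which does not have $\LE_8/\mathrm{SU}(3)^4$ as a factor. We do
not know whether $(*)$ can be removed, and the conjecture remains open for
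general $K$. Condition $(*)$ is needed only to make the integrals real. It
does not occur in the next theorem, where complex coefficients are allowed.

\begin{theorem}\label{ThQuantum}
Let $G/K$ carry a normal metric, and assume that it is an orbit of a Hermann
action or that $K$ is open in $G^\Gamma$ for a finite solvable group
$\Gamma\subset\Aut G$. Alternatively, let $G/K$ and its metric be as in
Theorem~\ref{ThKlein}. Then there are a commutative algebra $\mathcal D$ of
$G$-invariant differential operators on $G/K$, containing the Laplacian, and
a constant $C$ with the following properties.
\begin{enumerate}
\item $\mathcal D$ contains $n-\delta$ operators with algebraically
independent principal symbols.
\item Every joint eigenspace of $\mathcal D$ in $C^\infty(G/K)$ is a sum of at
most $C$ copies of one irreducible representation of $G$.
\end{enumerate}
\end{theorem}

Finally, let $\mathfrak l=\mathfrak l_0\oplus\dots\oplus\mathfrak l_{m-1}$ be
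a $\Z_m$--graded Lie algebra. Its {\em periodic contraction} is obtained by
keeping the bracket of $\mathfrak l_i$ and $\mathfrak l_j$ for $i+j<m$ and
replacing it by zero otherwise. The {\em index} of a Lie algebra is the least
codimension of a coadjoint orbit. The following statement was conjectured, and
proved in many cases, by Panyushev and Yakimova~\cite{py2}.

\begin{theorem}\label{ThIndex}
Every periodic contraction of a complex semisimple Lie algebra $\mathfrak l$
has index $\rk\mathfrak l$.
\end{theorem}

Our integrals are of a familiar kind. They are the spectral invariants of a
Gaudin Lax matrix with a finite reduction group \cite{mikhailov}, combined
along chains of subalgebras as in \cite{thimm}. For cyclic groups they appear
in \cite{vy,py1}. The difficulty is to show that enough of them are
independent, since $\fk^\perp$ may consist of singular elements and $K$ may act
on it with stabilizers of positive dimension. In Section~\ref{Prelim} we show
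that it suffices for their common zero set to be isotropic. In
Section~\ref{Constructions} we verify this by adapting Ginzburg's proof
\cite{ginzburg} of the theorem of Laumon and Faltings on the global nilpotent
cone; compare \cite{bkv} for parahoric Hitchin systems.
Theorems~\ref{ThKlein} and~\ref{ThNormal} are proved in
Sections~\ref{TwoInv} and~\ref{General}, and Theorems~\ref{ThQuantum}
and~\ref{ThIndex} in Sections~\ref{Quantum} and~\ref{Contractions}.

\section{Preliminaries}
\label{Prelim}

Let $\g$ be a compact Lie algebra and $\fk$ a subalgebra. We write $S(\g)$ and
$U(\g)$ for the symmetric and the enveloping algebra of $\g_\C$, and regard
$S(\g)$ as the algebra of polynomial functions on $\g_\C^*$. Let
$I(\g)=S(\g)^\g$. A point of $\g_\C^*$ is {\em nilpotent} if all homogeneous
elements of positive degree of $I(\g)$ vanish there. The nilpotent points form
finitely many coadjoint orbits. For $x\in\g_\C^*$ put
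\[
\omega_x(\xi,\eta)=x([\xi,\eta]),\qquad \xi,\eta\in\g_\C.
\]
These forms define the symplectic form $\omega$ on each coadjoint orbit.

Let $P(\g,\fk)$ be the algebra of $\fk$-invariant polynomials on
$\fk_\C^\perp$. It is a quotient of $S(\g)^\fk$ and inherits the Poisson
bracket $\{f,f'\}(x)=\omega_x(df_x,df'_x)$. Here the differentials lie in
$\g_\C/\fk_\C$, and the value does not depend on their lifts to $\g_\C$. If
$\g$ and $\fk$ are the Lie algebras of $G$ and $K$, then, up to the sign of the
bracket, $P(\g,\fk)^K$ is the Poisson algebra of $G$-invariant functions on
$T^*(G/K)=G\times_K\fk^\perp$ which are polynomial on the fibres.

\begin{definition}\label{DefLag}
Let $A\subset P(\g,\fk)$ be a graded Poisson commutative subalgebra containing
the image of $I(\g)$. Its {\em null cone} $N(A)\subset\fk_\C^\perp$ is the
common zero set of its homogeneous elements of positive degree; it consists of
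nilpotent points. We call $A$ a {\em Lagrangian algebra} for $(\g,\fk)$ if
$x^*\omega=0$ for every morphism $x\colon Y\to N(A)$ from a smooth variety
whose image lies in one coadjoint orbit. We call $A$ {\em real} if it is stable
under complex conjugation.
\end{definition}

When checking this condition we may assume that $Y$ is irreducible, and we may
replace it by a dense open subset. A tensor product of Lagrangian algebras is
Lagrangian for the direct sum of the pairs.

Let $\mathcal P$ be a conjugacy class of parabolic subalgebras of $\g_\C$, so
that $T^*\mathcal P=\{(x,\fq)\mid \fq\in\mathcal P,\ x\in\fq^\perp\}$. The
following lemma is standard.

\begin{lemma}\label{LmSpringer}
Let $(x,\fq)\colon Y\to T^*\mathcal P$ be a morphism from a smooth variety such
that $x(Y)$ lies in one orbit $\mathcal O$. Let $\eta$ be the pull-back of the
tautological one-form. Then $d\eta=-x^*\omega$.
\end{lemma}

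\begin{proof}
Identify $\g_\C^*$ with $\g_\C$ by an invariant form. Locally on $Y$ we can
write $\fq=\Ad_g\fq_0$ and $x=\Ad_gz$, where $\fq_0$ is fixed. Then $z$ takes
values in the intersection of $\mathcal O$ with the nilradical of a Borel
subalgebra. This intersection and all its subvarieties are isotropic in
$\mathcal O$ \cite[Theorem~3.3.7, Proposition~1.3.30]{cg}, so $z^*\omega=0$.
For tangent vectors $v_1,v_2$ put $\xi_i=g^{-1}dg(v_i)$ and choose $\nu_i$ with
$dz(v_i)=[\nu_i,z]$. Since $\eta=\langle z,g^{-1}dg\rangle$, we get
\begin{align*}
d\eta(v_1,v_2)
&=\langle[\nu_1,z],\xi_2\rangle-\langle[\nu_2,z],\xi_1\rangle
  -\langle z,[\xi_1,\xi_2]\rangle\\
&=-\langle z,[\xi_1+\nu_1,\xi_2+\nu_2]\rangle+\langle z,[\nu_1,\nu_2]\rangle.
\end{align*}
The last line is $(-x^*\omega+z^*\omega)(v_1,v_2)$.
\end{proof}

For the rest of this section, $\g$ and $\fk$ are the Lie algebras of $G$ and
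$K$. Let $K_\C$ be the complexification of the identity component of $K$, and
let
\[
\pi\colon\fk_\C^\perp\to X=\operatorname{Spec}P(\g,\fk)
\]
be the quotient by $K_\C$. Choose homogeneous generators $p_i$ of $P(\g,\fk)$,
and let $X_d\subset X$ be the set where the matrix $(\{p_i,p_j\})$ has rank at
most $2d$. The minors of this matrix are homogeneous, so $X_d$ is a closed
cone.

\begin{proposition}\label{PropFibres}
Let $A$ be Lagrangian, and let $f_1,\dots,f_r\in A$ be homogeneous elements of
positive degree with common zero set $N(A)$. Then for every $d$, all fibres of
$f=(f_1,\dots,f_r)\colon X_d\to\C^r$ have dimension at most $d$.
\end{proposition}

\begin{proof}
The local fibre dimension of $f$ is upper semicontinuous on $X_d$ and invariant
under the action of $\C^*$, which contracts $X_d$ to its vertex. It therefore
suffices to show that $\dim Z\le d$ for each irreducible component $Z$ of the
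zero fibre.

We use the following consequences of Luna's slice theorem~\cite{luna}. The
variety $X$ is a finite union of locally closed strata $X_{(R)}$, where $R$ is
the stabilizer, up to conjugacy, of a point on the closed orbit in the fibre of
$\pi$. The group $R$ is reductive, and the stabilizer of every point over
$X_{(R)}$ is conjugate to a subgroup of $R$. In particular, a point over
$X_{(R)}$ which is fixed by $R$ has stabilizer $R$ and a closed orbit.

Choose $R$ such that $Z\cap X_{(R)}$ is dense in $Z$. The $R$-fixed points over
$Z\cap X_{(R)}$ lie in $N(A)$ and map onto $Z\cap X_{(R)}$. Among them we can
thus choose a smooth locally closed subvariety $Y$ such that $\dim Y=\dim Z$,
the differential of $\pi|_Y$ is injective, and $Y$ lies in one nilpotent orbit
$\mathcal O$.

Fix $y\in Y$ and let $T=\fk_\C\cdot y\subset T_y\mathcal O$. The symplectic
orthogonal of $T$ is $T^\omega=T_y\mathcal O\cap\fk_\C^\perp$. Put
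$W=(T^\omega)^R$. Since $R$ is reductive, each vector of $W$ has the form
$\xi\cdot y$, where $\xi\in\g_\C$ is $R$-fixed and annihilates $T$. Such a
$\xi$ extends to an invariant section of the conormal bundle of the closed
orbit $K_\C\cdot y\subset\g_\C^*$. As $K_\C$ is reductive, this section comes
from an invariant polynomial in the ideal of the orbit. So $\xi$ is the
differential at $y$ of an element of $S(\g)^\fk$. Since $\pi(y)\in X_d$, it
follows that $\omega|_W$ has rank at most $2d$.

A vector in the radical of $\omega|_W$ is $R$-fixed, so it is orthogonal to all
of $T^\omega$, and hence lies in $T$. Now $T_yY\subset W$ is isotropic by
Definition~\ref{DefLag}, and $T_yY\cap T=0$ by the choice of $Y$. Therefore
$\dim Z=\dim T_yY\le d$.
\end{proof}

\begin{proposition}\label{PropComplete}
Let $A$ be Lagrangian. For generic $x\in\fk^\perp$, the differentials at $x$ of
the elements of $A$ span, together with $\fk_\C$, a maximal isotropic subspace
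of $(\g_\C,\omega_x)$. In particular $A$ has transcendence degree $n-\delta$.
If $A$ is stable under $K$, then $A^K$ has the same transcendence degree and
the same null cone.
\end{proposition}

\begin{proof}
Let $d$ be minimal with $X_d=X$. By Proposition~\ref{PropFibres}, $A$ has
transcendence degree at least $\dim X-d$. Let $\Lambda\subset D\subset\g_\C$ be
the preimages of the spans of the differentials at $x$ of $A$ and of
$P(\g,\fk)$. Since $K$ is compact, $\dim X$ is the codimension of a generic
$K$-orbit in $\fk^\perp$. Hence, for generic $x$, the space $D$ is the whole
$\omega_x$-orthogonal of $\fk_\C$. The form $\omega_x$ has rank $2d$ on $D$,
and $\Lambda$ is isotropic of codimension at most $d$ in $D$. So $\Lambda$ is
maximal isotropic in $D$. As $\Lambda$ contains $\fk_\C$, its orthogonal lies
in $D$, and $\Lambda$ is maximal isotropic in $\g_\C$. Thus
$\dim\Lambda/\fk_\C=n-\delta$.

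The group $K$ acts on $A$ through a finite group, so $A$ is integral over the
graded subalgebra $A^K$. This gives the last assertion.
\end{proof}

\section{Finite M\"obius groups and construction of integrals}
\label{Constructions}

Let $\Pi$ be a finite group of M\"obius transformations of $\PP^1$ which acts,
not necessarily faithfully, by automorphisms on a compact Lie algebra $\fa$.
Let $\Sigma\subset\C$ be a nonempty finite $\Pi$-invariant set. Let $\g$ be the
Lie algebra of $\Pi$-equivariant maps $\Sigma\to\fa$, and let $\fk=\fa^\Pi$ be
the subalgebra of constant maps. By summing over $\Sigma$ we identify $\g^*$
with the space of equivariant maps $s\mapsto x_s$ from $\Sigma$ to $\fa^*$.
Then $\fk^\perp$ is given by $\sum_sx_s=0$. For $x\in\fk_\C^\perp$ put
\[
L_x(\lambda)=\sum_{s\in\Sigma}\frac{x_s}{\lambda-s},\qquad
\varphi_x=L_x(\lambda)\,d\lambda.
\]
Then $\varphi_x$ is the unique $\fa_\C^*$-valued meromorphic one-form on
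$\PP^1$ which is regular outside $\Sigma$ and has at most simple poles, with
residues $x_s$. In particular it is $\Pi$-equivariant.

Let $A(\Pi,\Sigma)\subset P(\g,\fk)$ be generated by the image of $I(\g)$ and
the functions
\begin{equation}\label{EqGen}
x\mapsto F(L_x(u)),\qquad F\in I(\fa)\text{ homogeneous},\quad
u\in\C\setminus\Sigma.
\end{equation}
These depend rationally on $u$, so it is enough to let $u$ run through any
infinite set. Since $F$ is homogeneous, the algebra does not depend on the
coordinate $\lambda$. If $\Sigma$ lies on a circle or a line, we can choose
$\lambda$ with $\Sigma\subset\R$, and so $A(\Pi,\Sigma)$ is real. Every
automorphism of $\fa$ commuting with $\Pi$ preserves $A(\Pi,\Sigma)$.

Let $u\in\C\setminus\Sigma$ have trivial stabilizer in $\Pi$ and let
$\xi\in\fa_\C$. The rational map
\[
a_{\xi,u}(\lambda)=\sum_{\gamma\in\Pi}\frac{\gamma\xi}{\gamma^{-1}\lambda-u}
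\]
is equivariant, is regular outside $\Pi u$, and has principal part
$\xi/(\lambda-u)$ at $u$. The residue theorem for the invariant one-form
$\varphi_x(a_{\xi,u})$ gives
\begin{equation}\label{EqRes}
\sum_{s\in\Sigma}x_s(a_{\xi,u}(s))=-|\Pi|\,L_x(u)(\xi).
\end{equation}

\begin{proposition}\label{PropMain}
The algebra $A(\Pi,\Sigma)$ is Lagrangian.
\end{proposition}

\begin{proof}
We first show that $f=F(L_x(u))$ and $f'=F'(L_x(v))$ commute. By continuity we
may assume that $u$ and $v$ lie in distinct free $\Pi$-orbits. Let $\xi$ be the
differential of $F$ at $L_x(u)$ and $\xi'$ that of $F'$ at $L_x(v)$. Put
$a=a_{\xi,u}$ and $b=a_{\xi',v}$. By \eqref{EqRes}, $df_x$ and $df'_x$ are
represented by $-|\Pi|^{-1}a|_\Sigma$ and $-|\Pi|^{-1}b|_\Sigma$. Hence
$|\Pi|^2\{f,f'\}(x)$ is the sum of the residues on $\Sigma$ of the invariant
one-form $\varphi_x([a,b])$. Its other poles lie in $\Pi u\cup\Pi v$. The
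residue at $u$ is $L_x(u)([\xi,b(u)])$, which vanishes because $F$ is
invariant. The same holds at $v$, and so $\{f,f'\}=0$.

Now let $x\colon Y\to N(A(\Pi,\Sigma))$ be as in Definition~\ref{DefLag}, with
$Y$ irreducible. Each component $x_s$ takes values in one orbit in $\fa_\C^*$,
and $x^*\omega=\sum_sx_s^*\omega$.

The point $L_{x(y)}(\lambda)$ is nilpotent for all $y$ and all
$\lambda\in\C\setminus\Sigma$. On a dense open subset of $Y\times\PP^1$ it
therefore lies in one nilpotent orbit. Assigning to it its Jacobson--Morozov
parabolic subalgebra, we obtain a rational map $\fq$ from $Y\times\PP^1$ to a
conjugacy class $\mathcal P$ of parabolic subalgebras of $\fa_\C$, with
$L_{x(y)}(\lambda)\in\fq(y,\lambda)^\perp$. Since $\mathcal P$ is projective,
$\fq$ is defined outside a closed set of codimension at least two. After
shrinking $Y$ it is defined everywhere. By continuity,
$x_s(y)\in\fq(y,s)^\perp$ for $s\in\Sigma$. Let $\eta_s$ be the pull-back of
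the tautological form by $(x_s,\fq(\cdot,s))\colon Y\to T^*\mathcal P$.

Let $w\in T_yY$. The derivative of $\fq$ in the direction $w$ is a holomorphic
section of $\fq(y,\cdot)^*T\mathcal P$ over $\PP^1$, and $\varphi_{x(y)}$ is a
meromorphic one-form with values in the dual bundle. Their pairing is regular
outside $\Sigma$ and has residue $\eta_s(w)$ at $s$. Hence $\sum_s\eta_s=0$,
and Lemma~\ref{LmSpringer} gives $x^*\omega=-\sum_sd\eta_s=0$.
\end{proof}

We will use four instances of this construction. In them $\zeta$ is a primitive
$m$-th root of unity and $\mu_m$ is the set of all $m$-th roots of unity.

\begin{example}\label{EgCyclic}
Let $\theta\in\Aut\fa$ satisfy $\theta^m=1$, let
$\lambda\mapsto\zeta\lambda$ act as $\theta$, and take $\Sigma=\mu_m$.
Evaluation at $1$ identifies $\g$ with $\fa$. We get a real Lagrangian algebra
for $(\fa,\fa^\theta)$.
\end{example}

\begin{example}\label{EgDihedral}
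Let $\sigma,\rho\in\Aut\fa$ satisfy $\sigma^2=\rho^m=1$ and
$\sigma\rho\sigma=\rho^{-1}$. Let $\lambda\mapsto1/\lambda$ act as $\sigma$ and
$\lambda\mapsto\zeta\lambda$ as $\rho$, and take $\Sigma=\mu_m$. The stabilizer
of $1$ is generated by $\lambda\mapsto1/\lambda$, so $\g\cong\fa^\sigma$. We
get a real Lagrangian algebra for $(\fa^\sigma,\fa^\sigma\cap\fa^\rho)$.
\end{example}

\begin{example}\label{EgKlein}
Let $\sigma,\tau$ be commuting involutions of $\fa$. Let
$\lambda\mapsto-\lambda$ act as $\sigma$ and $\lambda\mapsto1/\lambda$ as
$\tau$, and take $\Sigma=\{\pm s,\pm s^{-1}\}$ with $s>1$. Evaluation at $s$
identifies $\g$ with $\fa$, and we get a real Lagrangian algebra for
$(\g,\g^\sigma\cap\g^\tau)$. Identify $\g^*$ with $\g$ by $Q$, and write the
residue at $s$ as $x_1+x_2+x_3\in\g_\sigma\oplus\g_\tau\oplus\g_{\sigma\tau}$.
With $\alpha=s+s^{-1}$ and $\beta=s-s^{-1}$ we find
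\begin{equation}\label{EqPencil}
\tfrac12(\lambda^2-s^2)(\lambda^2-s^{-2})L_x(\lambda)
=\alpha\beta\lambda\,x_1+\alpha(\lambda^2-1)\,x_2+\beta(\lambda^2+1)\,x_3.
\end{equation}
Up to rescaling the $x_i$, this is the Lax matrix of Nahm's equations. Taking
$F=Q$ and $\lambda=0$, we see that the algebra contains
$\alpha^2|x_2|^2+\beta^2|x_3|^2$.
\end{example}

\begin{example}\label{EgStep}
Take $\Pi$ as in Example~\ref{EgCyclic}, put $\h=\fa^\theta$, and let
$\Sigma=\mu_m\cup\{0\}$. Now $\g=\fa\oplus\h$, and $\fk$ is the diagonal copy
of $\h$. The map $x\mapsto(x,-x|_\h)$ identifies $\fa^*$ with $\fk^\perp$, and
$P(\g,\fk)$ with the Poisson algebra $S(\fa)^\h$. Let $x^{(j)}$ be the
component of $x\in\fa_\C^*$ in the $\zeta^j$-eigenspace of $\theta$. Comparing
residues gives
\[
\lambda(\lambda^m-1)L_x(\lambda)=x(\lambda):=\sum_{j=0}^{m-1}\lambda^jx^{(j)}.
\]
So the resulting algebra $A_\theta\subset S(\fa)^\h$ is generated by $I(\h)$
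and the functions $F(x(\lambda))$ with $F\in I(\fa)$; compare \cite{py1}. It is
real if $m=2$.
\end{example}

\begin{lemma}\label{LmChain}
Let $\theta$ be an automorphism of finite order of a compact Lie algebra $\g$,
let $\fk\subset\h=\g^\theta$, and let $A'$ be Lagrangian for $(\h,\fk)$. Then
the images of $A_\theta$ and $A'$ generate a Lagrangian algebra $A$ for
$(\g,\fk)$. If $A'$ is real and $\theta^2=1$, then $A$ is real.
\end{lemma}

\begin{proof}
The algebra $A_\theta$ contains $I(\g)$ and Poisson commutes with $S(\h)$, so
$A$ is Poisson commutative. Let $x\colon Y\to N(A)$ be as in
Definition~\ref{DefLag}. The map $z=x|_\h$ takes values in $N(A')$, and after
shrinking $Y$ it takes values in one orbit. Hence $z^*\omega=0$.
Proposition~\ref{PropMain}, applied to Example~\ref{EgStep} and the map
$(x,-z)$, gives $x^*\omega-z^*\omega=0$.
\end{proof}

We call a subalgebra $\h\subset\g$ {\em subsymmetric} if there is a chain
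$\g=\h_0\supset\dots\supset\h_r=\h$ in which each term is the fixed algebra of
an involution of the preceding one. The fixed algebra of a finite abelian
$2$-group of automorphisms is subsymmetric. So is the centralizer of an
abelian subalgebra $\fz$: it is the fixed algebra of the elements of order
dividing $2^N$ in the closure of $\exp(\ad\fz)$, for $N$ large. The zero
subalgebra is subsymmetric too, because every nonzero compact Lie algebra has
a nontrivial involution. If $\h$ is subsymmetric, Lemma~\ref{LmChain} extends
any real Lagrangian algebra for $(\h,\fk)$ to one for $(\g,\fk)$. When
$\h=\fk$ we start with the algebra of constants.

\section{Integrability in the case of two involutions}
\label{TwoInv}

We pass from invariant functions to the geodesic flow by adding functions of
the moment map, as in \cite{bj1,bj3}.

\begin{proposition}\label{PropFlow}
Let $A$ be a real Lagrangian algebra for $(\g,\fk)$ which is stable under $K$.
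Then the conjecture of Bolsinov and Jovanovi\'c holds for $G/K$. Every
invariant metric whose Hamiltonian lies in $A$ is polynomially integrable. In
particular this applies to all normal metrics.
\end{proposition}

\begin{proof}
By Proposition~\ref{PropComplete}, $A^K$ contains real polynomials
$f_1,\dots,f_{n-\delta}$ which are independent at a point $x\in\fk^\perp$ with
$\dim G\cdot x=2\delta$. This proves the first assertion.

Let $B\subset S(\g)$ be a real Lagrangian algebra for $(\g,0)$. Apply
Proposition~\ref{PropFibres} to $B$ and the trivial subgroup. In this case
$X_\delta$ contains the complex orbit of $x$, in which $G\cdot x$ is Zariski
dense. Hence there are real $b_1,\dots,b_\delta\in B$ whose restrictions to
$G\cdot x$ are independent at some point $g\cdot x$.

Let $\mu\colon G\times_K\fk^\perp\to\g^*$, $\mu[g,x]=g\cdot x$, be the moment
map. The functions $b_j\circ\mu$ commute with each other and with all
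$G$-invariant functions. They are independent along the $G$-orbit at $[g,x]$,
while the $f_i$ are constant on that orbit. So the $n$ functions $f_i$ and
$b_j\circ\mu$ are independent at $[g,x]$, and by analyticity on a dense open
set. They commute with every Hamiltonian in $A^K$. The Hamiltonian of a normal
metric lies in the image of $I(\g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThKlein}]
Up to a factor, the Hamiltonian is $H=\sum a_i|x_i|^2$ with $a_i=1/c_i$. We are
free to permute $\sigma$, $\tau$ and $\sigma\tau$. If the $a_i$ are distinct,
we may assume $a_1<a_3<a_2$. The ratio $\beta^2/\alpha^2$ in
Example~\ref{EgKlein} takes every value in $(0,1)$. Choose $s$ so that it
equals $(a_3-a_1)/(a_2-a_1)$. Then
\[
H=a_1|x|^2+\frac{a_2-a_1}{\alpha^2}
\left(\alpha^2|x_2|^2+\beta^2|x_3|^2\right)
\]
lies in the algebra of that example.

Otherwise we may assume $a_2=a_3$. We apply Lemma~\ref{LmChain} twice, to the
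chain $\g\supset\g^\sigma\supset\fk$. The resulting real Lagrangian algebra
contains the images of $I(\g)$ and $I(\g^\sigma)$, hence
$H=a_2|x|^2+(a_1-a_2)|x_1|^2$.

In both cases the algebra is stable under $K$, because $\Ad K$ commutes with
$\sigma$ and $\tau$. Proposition~\ref{PropFlow} completes the proof.
\end{proof}

\begin{remark}
For the space $\LE_8/\mathrm{Spin}(8)\cdot\mathrm{Spin}(8)$, of type
E\,VIII-VIII-VIII in \cite{kollross}, we have $n=192$ and $\delta=120$. A basic
invariant of degree $e$, evaluated on \eqref{EqPencil}, gives an even
palindromic polynomial of degree $2e$ in $\lambda$, hence $e/2+1$ integrals.
Summing over $e=2,8,12,14,18,20,24,30$ gives $72=n-\delta$. So in this case all
of these integrals are independent.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThNormal}\,(1)]
Let $\fa$ be the Lie algebra of the ambient semisimple group. Let $\sigma$ be
the involution defining $G$, and let $\tau$ be the involution given by the
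geodesic symmetry at the base point of the orbit. Then $\g=\fa^\sigma$ and
$\fk=\fa^\sigma\cap\fa^{\sigma\tau}$, and $\Ad K$ commutes with $\sigma$ and
$\tau$.

Let $T\subset\Aut\fa$ be the closure of the group generated by $\sigma\tau$. It
is a compact abelian Lie group, inverted by $\sigma$ and centralized by
$\Ad K$. Choose $\rho\in T$ of finite order close to $\sigma\tau$. Then
$\fa^\rho\supset\fa^T=\fa^{\sigma\tau}$, and equality holds because the
dimension of the fixed space is upper semicontinuous. Now
Example~\ref{EgDihedral} gives a real Lagrangian algebra for $(\g,\fk)$ which
is stable under $K$, and Proposition~\ref{PropFlow} applies.
\end{proof}

\section{Integrability in the general case}
\label{General}

Lemma~\ref{LmChain} yields a Lagrangian algebra for every $\Gamma$--symmetric
space. To get a real one, we use involutions in all steps of the chain except
the last, where Example~\ref{EgCyclic} is available. The next lemma identifies
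the only obstruction.

By \cite{bds}, a nontrivial inner automorphism $\gamma$ of a compact simple Lie
algebra $\g$ with semisimple fixed algebra corresponds to a node of the Dynkin
diagram, and its order is the coefficient of that node in the highest root.
The cases of odd order $p$ are listed in the first four columns of
Table~\ref{TOdd}.

\begin{table}[ht]
\begin{tabular}{|c|c|c|c|c|}
\hline
$\g$ & $p$ & $\g^\gamma$ & $\dim\g^\gamma$ & $\dim\g^E$\\
\hline\hline
$\g_2$ & $3$ & $\LA_2$ & $8$ & $6$\\ \hline
$\mathfrak f_4$ & $3$ & $2\LA_2$ & $16$ & $4$\\ \hline
$\fe_6$ & $3$ & $3\LA_2$ & $24$ & $6$\\ \hline
$\fe_7$ & $3$ & $\LA_2+\LA_5$ & $43$ & $13$\\ \hline
$\fe_8$ & $3$ & $\LA_8$ or $\LA_2+\LE_6$ & $80$ or $86$ & $\le32$\\ \hline
$\fe_8$ & $5$ & $2\LA_4$ & $48$ & $8$\\ \hline
\end{tabular}
\medskip
\caption{Inner automorphisms of odd order with semisimple fixed algebra.}
\label{TOdd}
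\end{table}

\begin{lemma}\label{LmOdd}
Let $\g$ be compact and simple, and let $\Gamma\subset\Aut\g$ be a noncyclic
abelian group of odd order. Assume that $\g^{\Gamma'}$ has zero centre for
every subgroup $\Gamma'\subset\Gamma$. Then $\g=\fe_8$ and $\g^\Gamma$ has type
$4\LA_2$.
\end{lemma}

\begin{proof}
The group $\Gamma$ has a subgroup $E\cong\Z_p\times\Z_p$ with $p$ an odd prime.
Subgroups of odd order of the outer automorphism group are cyclic, so $E$
contains a nontrivial inner automorphism. Thus $\g$ occurs in Table~\ref{TOdd},
and all elements of $\Gamma$ are inner. Decomposing $\g_\C$ under $E$ gives
\[
\dim\g+p\dim\g^E=\sum_{E'}\dim\g^{E'},
\]
where $E'$ runs through the $p+1$ subgroups of order $p$. This is the analogue
of the dimension count in \cite{kollross}, and it forces the values in the last
column of the table.

Let $\gamma,\gamma'$ generate $E$. A nontrivial automorphism of odd order of
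$\mathfrak{su}(N)$ is inner, and its fixed algebra has nonzero centre. Hence an
element of $\Gamma$ acts trivially on each ideal of type $\LA$ of $\g^\gamma$
that it preserves. Suppose that all simple ideals of $\g^\gamma$ have type
$\LA$. Then either $\g^E=\g^\gamma$, or $\g=\fe_6$ and $\gamma'$ permutes the
three ideals cyclically, so that $\dim\g^E=8$. Both possibilities contradict
the table. Therefore $\g=\fe_8$ and $\g^\gamma$ has type $\LA_2+\LE_6$.

The group $\Gamma$ acts trivially on the ideal of type $\LA_2$. Its image in
$\Aut\fe_6$ is nontrivial, since $\dim\g^E\le32$, and the fixed algebras of all
subgroups of this image have zero centre. By what we have just shown, the image
is cyclic. By the table its fixed algebra has type $3\LA_2$.
\end{proof}

\begin{proposition}\label{PropReal}
Let $\Gamma$ be a finite abelian group of automorphisms of a compact Lie
algebra $\g$, and assume that $\fk=\g^\Gamma$ satisfies $(*)$. Then $(\g,\fk)$
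has a real Lagrangian algebra.
\end{proposition}

\begin{proof}
We use induction on $\dim\g$. By Cartan's classification, no proper symmetric
subalgebra of a simple Lie algebra has an ideal $\fe_8$. So an ideal $\fe_8$ of
the fixed algebra of an involution of $\g$ is an ideal of $\g$ or a diagonal in
two such ideals. It follows that $(*)$ is inherited by $(\h,\fk)$ for every
subsymmetric $\h\supset\fk$. By Lemma~\ref{LmChain} we are therefore done if we
can find a proper subsymmetric $\h\supset\fk$ in which $\fk$ is the fixed
algebra of a finite abelian group.

If $\g$ is abelian, then $P(\g,\fk)$ itself is Lagrangian. If $\g$ is a direct
sum of two proper $\Gamma$-invariant ideals, we take a tensor product. So we
may assume that $\g$ is semisimple and that $\Gamma$ permutes its simple ideals
transitively. Write them as $\fa,\gamma_2\fa,\dots,\gamma_r\fa$ with
$\gamma_i\in\Gamma$. If $r>1$, put
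\[
\h=\{\xi+\gamma_2\xi+\dots+\gamma_r\xi\mid\xi\in\fa\}.
\]
This subalgebra is reached by $r-1$ involutions, each exchanging two ideals. It
contains $\fk$ as the fixed algebra of the stabilizer of $\fa$ in $\Gamma$.

Now let $\g$ be simple. If $\Gamma$ contains an involution $\sigma$, take
$\h=\g^\sigma$. If $\g^{\Gamma'}$ has centre $\fz\ne0$ for some
$\Gamma'\subset\Gamma$, let $\h$ be the centralizer of $\fz$. In both cases
$\h$ is proper, subsymmetric and $\Gamma$-invariant, and $\h^\Gamma=\fk$. In
the remaining case $\Gamma$ is cyclic, by Lemma~\ref{LmOdd} and $(*)$, and we
use Example~\ref{EgCyclic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThNormal}\,(2)]
Since $K$ is connected, it acts trivially on $P(\g,\fk)$. The theorem follows
from Propositions~\ref{PropReal} and~\ref{PropFlow}.
\end{proof}

\begin{remark}
Theorem~\ref{ThNormal}\,(2) remains true if $K$ is only a closed connected
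normal subgroup of the identity component of $G^\Gamma$ which satisfies $(*)$.
Indeed, choose an invariant inner product preserved by $\Gamma$, and let $\ft$
be maximal abelian in the orthogonal complement of $\fk$ in $\g^\Gamma$. The
centralizer $\h$ of $\ft$ in $\g$ is subsymmetric, and
$\h^\Gamma=\fk\oplus\ft$. So $\fk$ is the fixed algebra in $\h$ of the abelian
group generated by $\Gamma$ and the involution which is $-1$ on $\ft$ and $1$
on its orthogonal complement. Subject to $(*)$, this covers all closed
connected subgroups normalized by a maximal torus of $G$.
\end{remark}

\section{The quantum case}
\label{Quantum}

For a Lie algebra $\g$ with subalgebra $\fk$, put
$D(\g,\fk)=(U(\g)/U(\g)\fk)^\fk$. This is the opposite of the endomorphism
algebra of the $\g$-module $U(\g)/U(\g)\fk$. For compact $\g$ its associated
graded algebra is $P(\g,\fk)$, and $D(\g,\fk)^K$ is the algebra of
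$G$-invariant differential operators on $G/K$. By a {\em quantization} of a
Lagrangian algebra $A$ we mean a commutative subalgebra
$\hat A\subset D(\g,\fk)$ which contains the image of the centre of $U(\g)$ and
whose associated graded algebra contains $A$.

We use the method of \cite{ffr,bd}, which was carried out for cyclic groups in
\cite{vy}. Let $\kappa$ be $-\frac12$ times the Killing form of $\fa_\C$.
Consider the central extension of $\fa_\C((t))$ at the critical level, given by
the cocycle $\operatorname{Res}\kappa(da,b)$. Let $V$ be its vacuum module,
induced from the trivial $\fa_\C[[t]]$-module with the central element acting
as $1$, and let $v_0$ be the generator. The theorem of Feigin and Frenkel
\cite{ff,frenkel} implies the following: the algebra $\mathcal Z$ of module
endomorphisms of $V$ is commutative, and every homogeneous $F\in I(\fa)$,
regarded as an element of the symmetric algebra of $\fa_\C t^{-1}$, is the
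symbol of $Tv_0$ for some $T\in\mathcal Z$. It is stated there for simple
$\fa$. It is trivial for abelian $\fa$ and passes to direct sums.

\begin{proposition}\label{PropQuant}
The algebra $A(\Pi,\Sigma)$ has a quantization which is stable under all
automorphisms of $\fa$ commuting with $\Pi$. In Lemma~\ref{LmChain}, a
quantization of $A'$ extends to a quantization of $A$.
\end{proposition}

\begin{proof}
Choose one point in $\C$ from each free $\Pi$-orbit that meets
$\C\setminus\Sigma$, and let $\Omega$ be a finite set of these points. Let
$\fr_\Omega$ be the Lie algebra of equivariant rational maps $\PP^1\to\fa_\C$
which are regular outside $\Pi\Omega$. Laurent expansion in $t=\lambda-u$ gives
a map
\[
\fr_\Omega/\fk_\C\longrightarrow
\bigoplus_{u\in\Omega}\fa_\C((t))/\fa_\C[[t]].
\]
It is injective because regular maps are constant, and surjective by summing
over $\Pi$. For $a,b\in\fr_\Omega$, the sum of the residues of $\kappa(da,b)$
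on $\Omega$ is $|\Pi|^{-1}$ times the sum of all its residues, hence zero. So
$\fr_\Omega$ acts on $V^{\otimes\Omega}$, and the Poincar\'e--Birkhoff--Witt
theorem gives a filtered isomorphism
\[
V^{\otimes\Omega}\cong U(\fr_\Omega)/U(\fr_\Omega)\fk.
\]

Letting $T\in\mathcal Z$ act on the factor with index $u$, we obtain an element
$T_u$ of $D(\fr_\Omega,\fk)$. These elements commute. They are compatible with
enlarging $\Omega$, because $\fr_{\{u\}}$ annihilates $v_0$ in all other
factors. Restriction to $\Sigma$ is a homomorphism $\fr_\Omega\to\g_\C$ which
is the identity on $\fk$, so it induces a homomorphism
$D(\fr_\Omega,\fk)\to D(\g,\fk)$. Let $\hat A$ be generated by the images of
all $T_u$ and of the centre of $U(\g)$. It is commutative, and it is stable
under automorphisms of $\fa$ commuting with $\Pi$, since they preserve
$\mathcal Z$.

The element $\xi t^{-1}$ in the summand with index $u$ corresponds to
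$a_{\xi,u}$. By \eqref{EqRes}, its image in $\g_\C/\fk_\C$ is the linear
function $x\mapsto-|\Pi|L_x(u)(\xi)$. So if $Tv_0$ has symbol $F$ of degree
$e$, then the image of $T_u$ has order at most $e$, with symbol
$(-|\Pi|)^eF(L_x(u))$ in degree $e$. Thus $\hat A$ is a quantization of
$A(\Pi,\Sigma)$.

In the situation of Lemma~\ref{LmChain} we have
$D(\g\oplus\h,\h)\cong U(\g)^\h$. Hence $A_\theta$ has a quantization in
$U(\g)^\h$, and this commutes with $U(\h)$. Its image in $D(\g,\fk)$ and the
image of $\hat A'$ generate a quantization of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThQuantum}]
For solvable $\Gamma$, choose a series
$1=\Gamma_0\lhd\dots\lhd\Gamma_r=\Gamma$ with cyclic quotients, and apply
Lemma~\ref{LmChain} to the chain of subalgebras $\g^{\Gamma_i}$. In the other
cases take the algebras of Section~\ref{TwoInv}. By
Proposition~\ref{PropQuant} we obtain a Lagrangian algebra $A$ with a
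quantization $\hat A$. Both are stable under $K$, because $\Ad K$ commutes with
all automorphisms used in their construction. Put $\mathcal D=\hat A^K$. By
averaging, every homogeneous element of $A^K$ is the symbol of an element of
$\mathcal D$. So (1) follows from Proposition~\ref{PropComplete}.

The Laplacian of a normal metric comes from the centre of $U(\g)$. In the
situation of Theorem~\ref{ThKlein}, $\hat A$ is also stable under $\sigma$ and
$\tau$. Hence $\mathcal D$ contains an operator which is invariant under
$\sigma$ and $\tau$ and has the same principal symbol as the Laplacian. The
difference of the two has order at most one. Its symbol in degree one is a
vector in $\g_\C/\fk_\C$ fixed by $\sigma$ and $\tau$, and so vanishes by
\eqref{EqSplit}. The difference is therefore a constant, and the Laplacian lies
in $\mathcal D$.

Part (2) is an instance of the usual bound for the rank of a holonomic system;
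compare \cite{bd}. Let $\mathcal B$ be the variety of Borel subalgebras of
$\g_\C$. By Lemma~\ref{LmSpringer}, the subvariety
$\{(x,\fb)\in T^*\mathcal B\mid x\in N(A)\}$ is isotropic, so its dimension is
at most $\dim\mathcal B$. Its generic fibre over $\mathcal B$ is thus a finite
cone. Fix a Borel subalgebra $\fb$ with $N(A)\cap\fb^\perp=\{0\}$.

Choose homogeneous $f_1,\dots,f_r\in A^K$ of positive degree with common zero
set $N(A)$. Let $D_i\in U(\g)$ have order $\deg f_i$ and represent an element
of $\mathcal D$ with symbol $f_i$. Let $J\subset S(\g)$ be the ideal generated
by $\fb$, $\fk$ and the symbols of the $D_i$. Its zero set is $\{0\}$, so
$C=\dim S(\g)/J$ is finite.

The centre of $U(\g)$ acts by a character on each joint eigenspace of
$\mathcal D$. By the Peter--Weyl theorem, the eigenspace has the form
$W^*\otimes W'$, where $W$ is an irreducible $G$-module and $W'\subset W^K$ is
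a subspace on which each $D_i$ acts by a scalar $\chi_i$. Choose a nonzero
$\ell\in W^*$ with $\ell\circ\xi=\nu(\xi)\ell$ for all $\xi\in\fb$, where
$\nu\in\fb^*$. For $w\in W'$, the linear form $z\mapsto\ell(zw)$ on $U(\g)$
vanishes on the subspace
\[
\sum_{\xi\in\fb}(\xi-\nu(\xi))U(\g)+U(\g)\fk+\sum_iU(\g)(D_i-\chi_i).
\]
The associated graded of this subspace contains $J$, so its codimension is at
most $C$. Since $W$ is irreducible, the linear form determines $w$. Hence
$\dim W'\le C$.
\end{proof}

\section{Periodic contractions}
\label{Contractions}

\begin{proof}[Proof of Theorem~\ref{ThIndex}]
Let $\theta$ act on $\mathfrak l_j$ by $\zeta^{-j}$. It has finite order, so it
preserves a compact real form $\fa$ of $\mathfrak l$. We use the notation of
Example~\ref{EgStep}. Then $\h_\C=\mathfrak l_0$, and $x^{(j)}$ is the
component of $x$ in $\mathfrak l_j^*$.

Write $\omega_x=\omega^0+\omega^\infty$, where $\omega^0$ is defined by the
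bracket of the contraction. We must show that $\dim\ker\omega^0=\rk\mathfrak l$
for generic $x\in\fa^*$. Note that $\mathfrak l_0\subset\ker\omega^\infty$. For
$\lambda\ne0$, let $\psi$ act on $\mathfrak l_j$ by $\lambda^j$. Then
$x(\lambda)=x\circ\psi$ and
\[
\omega_{x(\lambda)}(\xi,\eta)
=(\omega^0+\lambda^{-m}\omega^\infty)(\psi\xi,\psi\eta).
\]
Hence $\omega^0+\lambda^{-m}\omega^\infty$ has corank at least
$\rk\mathfrak l$, and so has its limit $\omega^0$. Moreover, for $F\in I(\fa)$
the differential of $x\mapsto F(x(\lambda))$ lies in the kernel of
$\omega^0+\lambda^{-m}\omega^\infty$. Let $\Lambda\subset\mathfrak l$ be the
span of these differentials.

The algebra $I(\h)$ is finite over the image of $I(\fa)$, which consists of the
functions $F(x(0))$. So for generic $x$, the space $\Lambda$ contains the
differentials of all elements of $A_\theta$. By
Proposition~\ref{PropComplete}, applied to Example~\ref{EgStep}, $\Lambda$ is
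maximal isotropic in the $\omega_x$-orthogonal of $\mathfrak l_0$.

Let $\xi\in\ker\omega^0$. Then $\omega_x(\xi,\cdot)=\omega^\infty(\xi,\cdot)$.
This form vanishes on $\mathfrak l_0$ and on the kernel of each
$\omega^0+\lambda^{-m}\omega^\infty$, hence on $\Lambda$. Therefore
$\ker\omega^0\subset\Lambda$. Now regard the forms as maps
$\mathfrak l\to\mathfrak l^*$. On each of the vectors spanning $\Lambda$, the
map $\omega_x$ is a multiple of $\omega^0$. Thus
$\omega_x(\Lambda)\subset\omega^0(\Lambda)$, and
\[
\dim\ker\omega^0=\dim\Lambda-\dim\omega^0(\Lambda)
\le\dim\Lambda-\dim\omega_x(\Lambda)\le\dim\ker\omega_x=\rk\mathfrak l.
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} M. Amann, A. Kollross, {\em Equivariant formality of the isotropy
action on $(\Z_2\oplus\Z_2)$-symmetric spaces}, J. Topol. Anal. {\bf 17}
(2025), 607--633.

\bibitem{bg} Y. Bahturin, M. Goze, {\em $\ZZ$-symmetric spaces}, Pacific J.
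Math. {\bf 236} (2008), 1--21.

\bibitem{bkv} D. Baraglia, M. Kamgarpour, R. Varma, {\em Complete integrability
of the parahoric Hitchin system}, Int. Math. Res. Not. (2019), 6499--6528.

\bibitem{bd} A. Beilinson, V. Drinfeld, {\em Quantization of Hitchin's
integrable system and Hecke eigensheaves}, preprint.

\bibitem{bj1} A. Bolsinov, B. Jovanovi\'c, {\em Integrable geodesic flows on
homogeneous spaces}, Sb. Math. {\bf 192} (2001), 951--968.

\bibitem{bj2} A. Bolsinov, B. Jovanovi\'c, {\em Noncommutative integrability,
moment map and geodesic flows}, Ann. Global Anal. Geom. {\bf 23} (2003),
305--322.

\bibitem{bj3} A. Bolsinov, B. Jovanovi\'c, {\em Complete involutive algebras of
functions on cotangent bundles of homogeneous spaces}, Math. Z. {\bf 246}
(2004), 213--236.

\bibitem{bds} A. Borel, J. de Siebenthal, {\em Les sous-groupes ferm\'es de
rang maximum des groupes de Lie clos}, Comment. Math. Helv. {\bf 23} (1949),
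200--221.

\bibitem{cg} N. Chriss, V. Ginzburg, {\em Representation theory and complex
geometry}, Birkh\"auser, 1997.

\bibitem{dgj} V. Dragovi\'c, B. Gaji\'c, B. Jovanovi\'c, {\em Singular Manakov
flows and geodesic flows on homogeneous spaces of $\mathrm{SO}(N)$}, Transform.
Groups {\bf 14} (2009), 513--530.

\bibitem{ff} B. Feigin, E. Frenkel, {\em Affine Kac--Moody algebras at the
critical level and Gelfand--Dikii algebras}, Internat. J. Modern Phys. A
{\bf 7}, Suppl.~1A (1992), 197--215.

\bibitem{ffr} B. Feigin, E. Frenkel, N. Reshetikhin, {\em Gaudin model, Bethe
ansatz and critical level}, Comm. Math. Phys. {\bf 166} (1994), 27--62.

\bibitem{frenkel} E. Frenkel, {\em Langlands correspondence for loop groups},
Cambridge University Press, 2007.

\bibitem{ginzburg} V. Ginzburg, {\em The global nilpotent variety is
Lagrangian}, Duke Math. J. {\bf 109} (2001), 511--519.

\bibitem{noshari} S. Hagh Shenas Noshari, {\em On the equivariant cohomology of
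$\Z_2\times\Z_k$-symmetric spaces}, arXiv:2302.12151.

\bibitem{jovanovic} B. Jovanovi\'c, {\em Integrability of invariant geodesic
flows on $n$-symmetric spaces}, Ann. Global Anal. Geom. {\bf 38} (2010),
305--316.

\bibitem{jsv} B. Jovanovi\'c, T. \v{S}ukilovi\'c, S. Vukmirovi\'c, {\em
Integrable systems associated to the filtrations of Lie algebras}, Regul.
Chaotic Dyn. {\bf 28} (2023), 44--61.

\bibitem{kollross} A. Kollross, {\em Exceptional $\ZZ$-symmetric spaces},
Pacific J. Math. {\bf 242} (2009), 113--130.

\bibitem{luna} D. Luna, {\em Slices \'etales}, M\'em. Soc. Math. France
{\bf 33} (1973), 81--105.

\bibitem{lutz} R. Lutz, {\em Sur la g\'eom\'etrie des espaces
$\Gamma$-sym\'etriques}, C. R. Acad. Sci. Paris S\'er.~I Math. {\bf 293}
(1981), 55--58.

\bibitem{mikhailov} A. Mikhailov, {\em The reduction problem and the inverse
scattering method}, Phys. D {\bf 3} (1981), 73--117.

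\bibitem{mishchenko} A. Mishchenko, {\em Integration of geodesic flows on
symmetric spaces}, Math. Notes {\bf 31} (1982), 132--134.

\bibitem{mykytyuk} I. Mykytyuk, {\em Integrability of geodesic flows for
metrics on suborbits of the adjoint orbits of compact groups}, Transform.
Groups {\bf 21} (2016), 531--553.

\bibitem{mp} I. Mykytyuk, A. Panasyuk, {\em Bi-Poisson structures and
integrability of geodesic flow on homogeneous spaces}, Transform. Groups
{\bf 9} (2004), 289--308.

\bibitem{ms} I. Mykytyuk, A. Stepin, {\em Classification of almost spherical
pairs of compact simple Lie groups}, Banach Center Publ. {\bf 51} (2000),
231--241.

\bibitem{nikonorov} Yu. Nikonorov, {\em Classification of generalized Wallach
spaces}, Geom. Dedicata {\bf 181} (2016), 193--212.

\bibitem{py1} D. Panyushev, O. Yakimova, {\em Periodic automorphisms,
compatible Poisson brackets, and Gaudin subalgebras}, Transform. Groups
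{\bf 26} (2021), 641--670.

\bibitem{py2} D. Panyushev, O. Yakimova, {\em Automorphisms of finite order,
periodic contractions, and Poisson-commutative subalgebras of $S(\g)$}, Math.
Z. {\bf 303} (2023).

\bibitem{thimm} A. Thimm, {\em Integrable geodesic flows on homogeneous
spaces}, Ergodic Theory Dynam. Systems {\bf 1} (1981), 495--517.

\bibitem{vy} B. Vicedo, C. Young, {\em Cyclotomic Gaudin models: construction
and Bethe ansatz}, Comm. Math. Phys. {\bf 343} (2016), 971--1024.

\end{thebibliography}

\end{document}
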